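\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wrap}{\operatorname{wrap}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\br}[1]{\langle #1\rangle}

\tikzset{
  strand/.style={draw=black,line width=.85pt},
  over/.style={strand,preaction={draw=white,line width=4pt}}
}

\title{Wrapping number is unbounded in every annular degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

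\begin{abstract}
We determine all pairs $(w,d)$ that occur as the wrapping number of an annular link and the annular degree of its Kauffman bracket: the only constraints are $0\leq d\leq w$ and $d\equiv w\pmod 2$. Every such pair with $d\geq1$ is realized by a knot. In degree zero, there are two-component links of every even wrapping number with the bracket of the unlink.
\end{abstract}

\maketitle

\section{Introduction}
Let $L\subset S^1\times B^2$ be an annular link. The least number of points in which a transverse meridional disk can meet $L$ is the \emph{wrapping number} $\wrap(L)$. Once $L$ is framed, it has a Kauffman bracket $\br{L}$ in the skein module $\Z[A^{\pm1}][z]$ of the solid torus. Here $z$ is the core, and a trivial circle has the value $\delta=-A^2-A^{-2}$. The bracket is nonzero, since at $A=-1$, $z=-2$ it is a power of $-2$. Its \emph{annular degree} $\deg_z\br{L}$ does not depend on the framing.

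Counting the essential circles in the resolutions of a diagram gives
\begin{equation}\label{eq:constraints}
0\leq\deg_z\br{L}\leq\wrap(L),
\qquad
\deg_z\br{L}\equiv\wrap(L)\pmod 2.
\end{equation}
The following conjecture is due to Hoste and Przytycki.

\begin{Conj}[Wrapping number conjecture {\cite[Conjecture~4]{HP95}}]\label{conj:wrapping}
The equality $\deg_z\br{L}=\wrap(L)$ holds for all annular links $L$.
\end{Conj}

The conjecture holds for several families of links \cite{HP95,Martin}. Ren \cite{Ren} recently disproved it with a knot of wrapping number $4$ and annular degree at most $2$. Parallel copies of that knot make the difference between the two invariants large, but the resulting bound on the degree grows as well. One may therefore still ask whether the annular degree gives any upper bound on the wrapping number. We show that it gives none, and that \eqref{eq:constraints} is the only relation between them.

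\begin{Thm}\label{thm:main}
Let $w$ and $d$ be integers with $0\leq d\leq w$ and $d\equiv w\pmod2$. There is an annular link $L$ with
\[
\wrap(L)=w
\qquad\text{and}\qquad
\deg_z\br{L}=d.
\]
If $d\geq1$, then $L$ can be chosen to be a knot of winding number $d$.
\end{Thm}

Thus Conjecture~\ref{conj:wrapping} fails for links in every wrapping number $w\geq2$, and for knots in every wrapping number $w\geq3$. For $w\leq1$ it holds by \eqref{eq:constraints}. Our constructions also control the entire bracket.

\begin{Thm}\label{thm:bracket}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For every framed annular link $L$, possibly empty, and every $n\geq1$, there is a framed annular link $L'$, with two more components than $L$, such that
\[
\wrap(L')=\wrap(L)+2n
\qquad\text{and}\qquad
\br{L'}=\delta^2\br{L}.
\]
\item For every odd $w\geq1$, there is a nonzero $c_w\in\Z[A^{\pm1}]$ such that every framed annular knot $K$ has a satellite knot $K'$ with
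\[
\wrap(K')=w\cdot\wrap(K)
\qquad\text{and}\qquad
\br{K'}=c_w\br{K}.
\]
\end{enumerate}
\end{Thm}

For empty $L$, part (a) gives two-component links of arbitrarily large wrapping number that have the bracket of an unlink in a ball.

The examples are assembled from two tangles. The one used for knots comes from the kernel of the Burau representation. The idea of using this kernel is from \cite[Section~2.2]{Ren}, where a six-strand kernel element cancels the coefficient of $z^4$. We use Bigelow's theorem that the kernel is nontrivial on five strands \cite{Big99}. This yields a three-strand tangle whose bracket passes through a single strand, a property that is preserved when the tangle is nested inside itself.

The tangle used for links comes from the work of Eliahou, Kauffman and Thistlethwaite on links with trivial Jones polynomial \cite{EKT}. Identity \eqref{eq:ring} below is a local form of a special case of their bracket-preserving operation on satellites of the Hopf link. Kauffman \cite[Section~9.3]{Kau05} observed that one such link has a crossing which can be switched without changing the Jones polynomial. The case $(w,d)=(2,0)$ for links is thus implicit in these works, although we have not seen it connected with Conjecture~\ref{conj:wrapping}.

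Section~\ref{sec:degree} constructs the examples and computes their brackets. Section~\ref{sec:wrapping} computes their wrapping numbers, using a cut-and-paste argument and a genus two Heegaard splitting, and completes the proofs. No computer calculation is needed.

\begin{Rmk}\label{rmk:open}
For knots, Theorem~\ref{thm:main} leaves out the pairs with $d=0<w$, and we have not been able to decide whether they occur. The construction of Section~\ref{sbsec:links} would realize all of them if the tangle $Q$ could be replaced by a taut $2$-tangle (see Section~\ref{sbsec:taut}) with no closed component whose bracket is a multiple of $e$. The method of Section~\ref{sbsec:Burau} would require a Burau kernel element on four strands, but that representation is faithful according to the recent preprint \cite{BBB}.
\end{Rmk}

\section{Annular degree}\label{sec:degree}
An \emph{$n$-tangle} is a framed tangle in $B^2\times[0,1]$ with $n$ endpoints on the top and $n$ on the bottom. Closed components are allowed, and diagrams carry the blackboard framing. A \emph{through strand} is an arc joining the bottom to the top. We write $ST$ for $S$ stacked on top of $T$, $S\otimes T$ for $S$ placed to the left of $T$, $1_n$ for the trivial braid, and $\widehat T$ for the annular closure of $T$.

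The bracket of an $n$-tangle lies in the Temperley--Lieb algebra $\TL_n$, with the convention $\br{\sigma_i}=A+A^{-1}e_i$. Let $I_d\subset\TL_n$ be the two-sided ideal spanned by the crossingless matchings with at most $d$ through strands. Such a matching can be drawn so that it meets the middle level at most $d$ times. Therefore
\begin{equation}\label{eq:ideal}
\br{T}\in I_d
\quad\Longrightarrow\quad
\deg_z\br{\widehat T}\leq d.
\end{equation}

\subsection{Links of degree zero}\label{sbsec:links}
On two strands, write $\sigma=\sigma_1$ and $e=e_1$. Encircle two vertical strands by a zero-framed unknot, and replace this unknot by its satellite $C$ with pattern $\widehat{\sigma^3}$. Call the resulting $2$-tangle $Q_0$; see Figure~\ref{fig:ring}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=.85cm,y=.85cm]
  \draw[strand] (2.2,0) arc (0:180:2.2 and 1);
  \draw[strand] (1.8,0) arc (0:180:1.8 and .65);
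  \draw[over] (-.35,-1.6)--(-.35,1.6);
  \draw[over] (.35,-1.6)--(.35,1.6);
  \draw[over] (-2.2,0) arc (180:360:2.2 and 1);
  \draw[over] (-1.8,0) arc (180:360:1.8 and .65);
  \draw[strand,fill=white] (1.4,-.3) rectangle (2.45,.3);
  \node at (1.93,0) {$\sigma^3$};
  \node at (-2.55,0) {$C$};
\end{tikzpicture}
\caption{The tangle $Q_0$.}
\label{fig:ring}
\end{figure}

Let $\rot$ denote the quarter turn of a $2$-tangle diagram in its plane. On brackets, it induces the linear map of $\TL_2$ that exchanges $1$ and $e$. Define $Q$ to be the tangle
\[
\rot\bigl(\rot(Q_0\sigma^{-3})\,\sigma^{-3}\bigr)
\]
with three negative curls added. It consists of the closed curve $C$, an arc joining the two top endpoints, and an arc joining the two bottom endpoints.

\begin{Lem}\label{lem:Q}
We have $\br{Q}=\delta e$.
\end{Lem}

\begin{proof}
Work over $\Q(A)$, and let $f=1-e/\delta$ be the Jones--Wenzl idempotent. An element $x\in\TL_2$ is determined by the pair $(\lambda,\mu)$ for which $xe=\lambda e$ and $xf=\mu f$. The pair of $\sigma$ is $(-A^{-3},A)$. The pair of a zero-framed unknot encircling the two strands is $(\delta,-A^6-A^{-6})$; see \cite[Lemma~14.2]{Lic97}. Expanding three crossings gives
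\[
\br{\sigma^3}=A^3+(A-A^{-3}+A^{-7})e,
\qquad
\br{\widehat{\sigma^3}}=A^3(z^2-1)-A^{-9}.
\]
Substituting $z=\delta$ and $z=-A^6-A^{-6}$ in the second formula gives the pair of $Q_0$. We obtain
\[
\begin{array}{c|c|c}
 &\lambda&\mu\\ \hline
Q_0\rule{0pt}{2.6ex} & A^7+A^3+A^{-1}-A^{-9} & A^{15}+A^3\\
Q_0\sigma^{-3} & 1-A^8-A^{12}-A^{16} & A^{12}+1\\
\rot(\sigma^3) & -A^5-A^{-3}+A^{-7} & A-A^{-3}+A^{-7}
\end{array}
\]
The second row is the third multiplied by $A^{11}+A^7=-A^9\delta$. Hence
\begin{equation}\label{eq:ring}
\br{Q_0\sigma^{-3}}=-A^9\delta\,\br{\rot(\sigma^3)}.
\end{equation}
Applying $\rot$, multiplying by $\sigma^{-3}$, and applying $\rot$ again turns the right side into $-A^9\delta e$. The curls contribute the factor $-A^{-9}$.
\end{proof}

For $n\geq1$, let $\gamma_n\in B_{2n}$ be the $2$-cable of $\sigma_1\cdots\sigma_{n-1}\in B_n$, and set
\[
X_n=(Q\otimes1_{2n-2})\gamma_n.
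\]
The link $\widehat{\gamma_n}$ bounds an annulus that runs $n$ times around the solid torus. Inserting $e$ cuts this annulus into a disk, so the closure of $(e\otimes1_{2n-2})\gamma_n$ is a trivial circle with the zero framing. It follows that $\widehat{X_n}$ has two components, and Lemma~\ref{lem:Q} gives
\begin{equation}\label{eq:Xn}
\br{\widehat{X_n}}=\delta^2.
\end{equation}

\subsection{The \texorpdfstring{$5$}{5}-strand Burau representation}\label{sbsec:Burau}
For $1\leq i\leq4$, let $v_i$ be the crossingless tangle with three bottom and five top endpoints that has three through strands and a cup at positions $i,i+1$. Let $\ell_i$ be its reflection, which has a cap at those positions. Consider the $\Q(A)$-skein space of tangles with three bottom and five top endpoints, and let $V$ be its quotient by the matchings with only one through strand. Then $v_1,\ldots,v_4$ is a basis of $V$.

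Stacking $\sigma_i$ on top acts on $V$ as $A\rho(\sigma_i)$, where
\[
\rho(\sigma_i)v_i=-A^{-4}v_i,
\qquad
\rho(\sigma_i)v_{i\pm1}=v_{i\pm1}+A^{-2}v_i,
\qquad
\rho(\sigma_i)v_j=v_j\quad(|i-j|>1).
\]
In the basis $A^{2i}v_i$, this is the reduced Burau representation of $B_5$ with $t=A^{-4}$. By \cite[Theorem~1.2]{Big99}, $\ker\rho$ is nontrivial. At $A=1$, the representation becomes the faithful reflection representation of the symmetric group, so $\ker\rho$ consists of pure braids.

Call $\beta\in B_5$ \emph{admissible} if it is pure and $\rho(\beta)v_1$ is a multiple of $v_1$. The admissible braids form a subgroup containing $\ker\rho$. This subgroup also contains the pure braid
\[
\eta=(\sigma_1\sigma_2)^3,
\]
because $\eta$ commutes with $\sigma_1$ and $v_1$ spans an eigenspace of $\rho(\sigma_1)$.

Fix an admissible $\beta$, to be chosen in Proposition~\ref{prop:choice}, and define the $3$-tangle
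\[
T_3=\ell_3\,\beta\,v_1.
\]
Since $\beta$ is pure, $T_3$ has no closed component and pairs its endpoints in the same way as $\ell_3v_1=e\otimes1_1$. Since $\beta v_1$ is a multiple of $v_1$ in $V$, the bracket of $T_3$ is a multiple of $\ell_3v_1$ modulo $I_1$. As $\ell_3v_1\in I_1$, we conclude that
\begin{equation}\label{eq:T3}
\br{T_3}\in I_1.
\end{equation}

Let $T_3^{(m)}$ be the $(m+2)$-tangle obtained from $T_3$ by replacing its through strand with $m$ copies, parallel with respect to the framing. Starting with $T_1=1_1$, define $T_m$ for all odd $m$ by
\begin{equation}\label{eq:recursion}
T_{m+2}=(1_2\otimes T_m)\,T_3^{(m)}.
\end{equation}

\begin{Lem}\label{lem:Tm}
For every odd $m$, the tangle $T_m$ has no closed component and exactly one through strand, and $\br{T_m}\in I_1$.
\end{Lem}

\begin{proof}
By induction, $T_m$ has no closed component and pairs its endpoints in the same way as $e\otimes\cdots\otimes e\otimes1_1$.

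Suppose that $\br{T_m}\in I_1$. Then $\br{T_m}=\sum_j a_j\,x_jy_j$, where $a_j\in\Z[A^{\pm1}]$, each $y_j$ is a crossingless tangle with $m$ bottom endpoints and one top endpoint, and each $x_j$ is a crossingless tangle with one bottom endpoint and $m$ top endpoints. Sliding $y_j$ down along the $m$ parallel strands is a framed isotopy from $(1_2\otimes y_j)T_3^{(m)}$ to $T_3(1_2\otimes y_j)$. Hence
\[
\br{T_{m+2}}=\sum_j a_j\,(1_2\otimes x_j)\,\br{T_3}\,(1_2\otimes y_j).
\]
Composition with crossingless tangles cannot increase the number of through strands, so this lies in $I_1$ by \eqref{eq:T3}.
\end{proof}

\subsection{Knots of every positive degree}\label{sbsec:knots}
Let $w=d+2k$ with $d\geq1$ and $k\geq0$. The $w$-tangle $T_{2k+1}\otimes1_{d-1}$ consists of through strands $s_1,\ldots,s_d$, arcs $b_1,\ldots,b_k$ with both ends on the bottom, and arcs $u_1,\ldots,u_k$ with both ends on the top. Orient the $s_i$ upward and the other arcs arbitrarily, and list the arcs in the cyclic order
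\[
s_1,\ldots,s_d,\ b_1,u_1,\ \ldots,\ b_k,u_k.
\]
The terminal point of each arc and the initial point of the next lie on opposite ends of the cylinder. Pairing them defines a bijection between the top and bottom endpoints. Choose $\gamma\in B_w$ realizing this bijection, and set
\[
Y_{w,d}=(T_{2k+1}\otimes1_{d-1})\gamma,
\qquad
K_{w,d}=\widehat{Y_{w,d}}.
\]
Then $K_{w,d}$ is a knot of winding number $d$.

\begin{Lem}\label{lem:degree}
We have $\deg_z\br{K_{w,d}}=d$.
\end{Lem}

\begin{proof}
Lemma~\ref{lem:Tm} gives $\br{Y_{w,d}}\in I_d$, so the degree is at most $d$ by \eqref{eq:ideal}. At $A=-1$, the bracket is unaffected by changes of crossing or framing, so it depends only on the free homotopy class of a knot. The knot $K_{w,d}$ is homotopic to the closure of $\sigma_1\cdots\sigma_{d-1}\in B_d$, whose bracket has $z^d$-coefficient $A^{d-1}$. The $z^d$-coefficient of $\br{K_{w,d}}$ is therefore nonzero.
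\end{proof}

When $w$ is odd, only odd powers of $z$ occur in the bracket. In particular,
\begin{equation}\label{eq:pattern}
\br{K_{w,1}}=c_wz
\qquad\text{for some nonzero }c_w\in\Z[A^{\pm1}].
\end{equation}

\section{Wrapping number}\label{sec:wrapping}

\subsection{Taut tangles}\label{sbsec:taut}
A \emph{cross-section} of an $n$-tangle $T$ is a properly embedded disk in $B^2\times(0,1)$, transverse to $T$, whose boundary is essential in $\partial B^2\times(0,1)$. It separates the top of the cylinder from the bottom. It therefore meets every through strand, and the number of points in which it meets $T$ has the parity of $n$. We call $T$ \emph{taut} if this number is at least $n$ for every cross-section.

Every braid is taut. Cutting the solid torus along a disk that realizes the wrapping number shows that every annular link $L$ is the closure of a taut $\wrap(L)$-tangle. The next lemma is proved by standard cut-and-paste methods.

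\begin{Lem}\label{lem:taut}
Let $S$ and $T$ be taut $n$-tangles, and let $m\geq1$.
\begin{enumerate}[\upshape(a)]
\item The tangles $T\otimes1_m$ and $1_m\otimes T$ are taut. So are the $m$-cable of $T$ and the tangle obtained by replacing one through strand of $T$ with $m$ parallel copies.
\item The product $ST$ is taut.
\item We have $\wrap(\widehat T)=n$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The $m$-cable is a union of $m$ disjoint copies of $T$, and a cross-section meets each of them at least $n$ times. Each of the other tangles is the union of a copy of $T$ and some additional through strands, and a cross-section meets each of those strands.

(b) Let $F$ be the level disk between $S$ and $T$. For a surface $E$, write $|E|$ for the number of points of $E\cap ST$, and call it the weight of $E$. Without changing its weight, any cross-section $D$ can be moved so that it is transverse to $F$, its boundary misses $F$, and $D\cap F$ misses the tangle. Among such cross-sections of least weight, choose $D$ with the fewest circles in $D\cap F$. It suffices to show that $D\cap F=\emptyset$, since $D$ is then a cross-section of $S$ or $T$.

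Suppose otherwise. Each circle $c\subset D\cap F$ bounds disks $D_c\subset D$ and $F_c\subset F$. Let $\mu$ be the least weight of all these disks. We claim that $|F_c|=\mu$ for some $c$. Indeed, suppose that $|D_c|=\mu$. Passing to an innermost circle in $D_c$, we may assume that the interior of $D_c$ misses $F$. Then $(F\setminus F_c)\cup D_c$, pushed off $F$, is a cross-section of $S$ or $T$. Tautness gives $n-|F_c|+\mu\geq n$, so $|F_c|=\mu$, as claimed.

Passing now to an innermost circle in $F_c$, we may assume that $|F_c|=\mu$ and that the interior of $F_c$ misses $D$. Form $(D\setminus D_c)\cup F_c$, and push it off $F$ near $F_c$. The result is a cross-section of weight at most $|D|$ that meets $F$ in fewer circles. This contradicts the choice of $D$.

(c) A level disk shows that $\wrap(\widehat T)\leq n$. Any transverse meridional disk lifts homeomorphically to the infinite cyclic cover of the solid torus. By compactness, the lift is a cross-section of $T^N$ for some $N$. It meets $T^N$ at least $n$ times by (b).
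\end{proof}

\begin{Lem}\label{lem:Qtaut}
The tangle $Q$ is taut.
\end{Lem}

\begin{proof}
If not, then by parity some cross-section is disjoint from $Q$. It cuts the cylinder into two balls, each containing one arc of $Q$. The curve $C$ lies in one of these balls, so it is null-homotopic in the complement of the arc in the other ball. Rotations and multiplication by braids do not change the homeomorphism type of the pair formed by the ball and the tangle, so the same holds for $Q_0$. But in $Q_0$, the curve $C$ winds twice around each arc.
\end{proof}

\subsection{The three-strand tangle}\label{sbsec:Haken}
Let $p_1,\ldots,p_5\in B^2$ be the marked points, and let $\alpha_i$ be the straight arc from $p_i$ to $p_{i+1}$. Isotopies of arcs are taken relative to the marked points. A braid $\beta$, read from bottom to top, determines a mapping class of the marked disk, and $\beta\sigma_i\beta^{-1}$ is the half twist about $\beta(\alpha_i)$.

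We use two known facts about compression bodies.
\begin{enumerate}[\upshape(i)]
\item Haken's lemma for manifolds with boundary \cite[Lemma~1.1]{CG87}. Suppose that a compact orientable $3$-manifold without spherical boundary components is split into two compression bodies along a closed surface $\Sigma$. If the manifold contains a sphere that bounds no ball, then some essential simple closed curve in $\Sigma$ bounds a disk on both sides.
\item Let $W$ be obtained from $\Sigma\times[0,1]$ by attaching one $2$-handle along $a\times\{1\}$, where $a\subset\Sigma$ is nonseparating. Up to isotopy, an essential simple closed curve in $\Sigma\times\{0\}$ that bounds a disk in $W$ is either $a$ or the boundary of a one-holed torus containing $a$ \cite[Section~2.1]{BV17}.
\end{enumerate}

\begin{Lem}\label{lem:Haken}
Let $\beta\in B_5$ be pure. If $\ell_3\beta v_1$ is not taut, then $\beta(\alpha_1)$ can be isotoped off $\alpha_3$.
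\end{Lem}

\begin{proof}
Complete $B^2$ to $S^2$ by a disk with one more marked point $p_6$, and add the strand $\{p_6\}\times[0,1]$ to $\ell_3\beta v_1$. This gives a tangle in $S^2\times[0,1]$ with four endpoints on each boundary sphere. Its double branched cover $M$ is bounded by two tori.

The level sphere between $\beta$ and $\ell_3$ meets the tangle six times, so its preimage is a surface $\Sigma$ of genus two. Let $a,a'\subset\Sigma$ be the preimages of $\alpha_3$ and $\beta(\alpha_1)$. Both are nonseparating simple closed curves. Above the level sphere, the tangle is obtained from a product by attaching a ball with one unknotted arc along a disk neighborhood of $\alpha_3$. This ball lifts to a $2$-handle attached along $a$. Below the level sphere, the same holds with $\beta(\alpha_1)$ and $a'$. Thus $M$ is $\Sigma\times[0,1]$ with a $2$-handle attached along $a$ on one side and a $2$-handle attached along $a'$ on the other. In particular, $\Sigma$ is a Heegaard surface, and
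\begin{equation}\label{eq:H1}
H_1(M)=H_1(\Sigma)/(\Z[a]+\Z[a']).
\end{equation}

Since $\ell_3\beta v_1$ is not taut, it has a cross-section meeting it exactly once. This extends to a sphere that meets the enlarged tangle twice and separates the two boundary spheres. Its preimage is a sphere $S\subset M$ separating the two boundary tori. By (i), there is an essential curve $c\subset\Sigma$ bounding a disk on both sides.

We claim that $a$ and $a'$ can be isotoped to be disjoint. If $c$ is nonseparating, then both are isotopic to $c$ by (ii), and the claim holds. If $c$ is separating, then it cuts $\Sigma$ into two one-holed tori, and (ii) allows us to isotope each of $a$ and $a'$ off $c$. It remains to exclude the case that they lie on the same side of $c$. In that case, let $\Sigma_0$ be the other side. By \eqref{eq:H1}, $H_1(\Sigma_0)\cong\Z^2$ injects into $H_1(M)$. Since $\Sigma_0$ misses both attaching curves, every class in its image comes from each of the two boundary tori. However, $S$ splits $H_1(M)$ as a direct sum in which the two tori map to different summands. This contradiction proves the claim.

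The Dehn twists about $a$ and $a'$ therefore commute. The Birman--Hilden homomorphism from the mapping class group of $\Sigma$ to that of the sphere with six marked points \cite[Section~9.4]{FM12} sends them to the half twists about $\alpha_3$ and $\beta(\alpha_1)$. The squares of these half twists are the Dehn twists about the boundaries of disk neighborhoods of the two arcs. Since they commute, the two boundary curves can be made disjoint \cite[Fact~3.9]{FM12}. The marked points in the two disks are $\{p_3,p_4\}$ and $\{p_1,p_2\}$, so the disks are not nested and do not cover the sphere. Hence the disks are disjoint, and so are the arcs.
\end{proof}

The next argument is close to the one by which Bigelow obtains a pair of arcs from a kernel element \cite[Section~2]{Big99}.

\begin{Prop}\label{prop:choice}
There is an admissible braid $\beta$ for which $T_3=\ell_3\beta v_1$ is taut.
\end{Prop}

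\begin{proof}
Let $\kappa\neq1$ lie in $\ker\rho$; an explicit such braid is given in \cite[Section~3]{Big99}. Since $\det\rho(\sigma_i)=-A^{-4}$, the exponent sum of $\kappa$ is zero. The center of $B_5$ is generated by the full twist, so $\kappa$ is not central and fails to commute with some $\sigma_i$. After conjugating $\kappa$, we may assume that $i=1$. Then $\kappa(\alpha_1)$ is not isotopic to $\alpha_1$.

Both $\kappa$ and $\eta\kappa$ are admissible. Suppose that neither gives a taut tangle. By Lemma~\ref{lem:Haken}, $\kappa(\alpha_1)$ can be isotoped off $\alpha_3$, and also off $\alpha_*=\eta^{-1}(\alpha_3)$. Passing to geodesic representatives in a complete hyperbolic metric on the six-punctured sphere shows that it can be isotoped off both at once.

The braid $\eta$ is the Dehn twist about a round curve enclosing $p_1,p_2,p_3$. Thus, after an isotopy, $\alpha_3\cup\alpha_*$ is a simple closed curve bounding a disk whose interior contains $\alpha_1$ and no marked points other than $p_1,p_2$; see Figure~\ref{fig:arcs}. The arc $\kappa(\alpha_1)$ joins $p_1$ to $p_2$ and misses this curve, so it lies in the disk. It is then isotopic to $\alpha_1$, a contradiction.
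\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.25cm,y=1.1cm]
  \draw[strand] (1,0)--(2,0);
  \draw[strand] (3,0)--(4,0);
  \draw[strand] (4,0) .. controls (3.6,1.2) and (.3,1.3) .. (.3,0)
    .. controls (.3,-1.05) and (2.6,-1.05) .. (3,0);
  \foreach \i in {1,...,5}{\fill (\i,0) circle (1.8pt);}
  \foreach \i in {1,2,4,5}{\node[below] at (\i,0) {\small $p_{\i}$};}
  \node[below] at (3.12,0) {\small $p_3$};
  \node[above] at (1.5,0) {$\alpha_1$};
  \node[above] at (3.35,0) {$\alpha_3$};
  \node[left] at (.3,0) {$\alpha_*$};
\end{tikzpicture}
\caption{The arcs in the proof of Proposition~\ref{prop:choice}. The opposite convention for the direction of twisting reflects the picture.}
\label{fig:arcs}
\end{figure}

\subsection{Proofs of the theorems}
Fix $\beta$ as in Proposition~\ref{prop:choice}. By \eqref{eq:recursion}, Lemma~\ref{lem:taut} and induction, every $T_m$ is taut. Hence so is every $Y_{w,d}$. By Lemmas~\ref{lem:taut} and~\ref{lem:Qtaut}, every $X_n$ is taut.

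\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
(a) Write $L=\widehat S$, where $S$ is a taut $r$-tangle and $r=\wrap(L)$. Let $L'$ be the closure of
\[
S\otimes X_n=(S\otimes1_{2n})(1_r\otimes X_n).
\]
Lemma~\ref{lem:taut} gives $\wrap(L')=r+2n$. The link $L'$ has two more components than $L$, and $\br{L'}=\br{L}\br{\widehat{X_n}}=\delta^2\br{L}$ by \eqref{eq:Xn}.

(b) Let $K'$ be the satellite of the framed knot $K$ with pattern $K_{w,1}$. It is a knot, and $\br{K'}=c_w\br{K}$ by \eqref{eq:pattern}. Put $r=\wrap(K)$. If $r=0$, then $\wrap(K')=0$. Otherwise, write $K=\widehat S$ with $S$ a taut $r$-tangle, and let $S'$ be the $w$-cable of $S$. Then $K'$ is the closure of $(Y_{w,1}\otimes1_{w(r-1)})S'$, and Lemma~\ref{lem:taut} gives $\wrap(K')=wr$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d\geq1$, take the knot $K_{w,d}$, which has winding number $d$. Its annular degree is $d$ by Lemma~\ref{lem:degree}, and its wrapping number is $w$ by Lemma~\ref{lem:taut}(c). If $d=0<w$, apply Theorem~\ref{thm:bracket}(a) to the empty link with $n=w/2$. If $d=w=0$, take a trivial circle.
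\end{proof}

\begin{thebibliography}{BBB26}

\bibitem[BBB26]{BBB}
V.~Bharathram, J.~S. Birman, and T.~E. Brendle,
\emph{The Burau representation of the braid group is faithful for $n=4$},
preprint (2026), arXiv:2607.05283.

\bibitem[Big99]{Big99}
S.~Bigelow,
\emph{The Burau representation is not faithful for $n=5$},
Geom. Topol. \textbf{3} (1999), 397--404.

\bibitem[BV17]{BV17}
I.~Biringer and N.~G. Vlamis,
\emph{Automorphisms of the compression body graph},
J. Lond. Math. Soc. (2) \textbf{95} (2017), 94--114.

\bibitem[CG87]{CG87}
A.~J. Casson and C.~McA. Gordon,
\emph{Reducing Heegaard splittings},
Topology Appl. \textbf{27} (1987), 275--283.

\bibitem[EKT03]{EKT}
S.~Eliahou, L.~H. Kauffman, and M.~B. Thistlethwaite,
\emph{Infinite families of links with trivial Jones polynomial},
Topology \textbf{42} (2003), 155--169.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
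Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem[HP95]{HP95}
J.~Hoste and J.~H. Przytycki,
\emph{The $(2,\infty)$-skein module of Whitehead manifolds},
J. Knot Theory Ramifications \textbf{4} (1995), 411--427.

\bibitem[Kau05]{Kau05}
L.~H. Kauffman,
\emph{Knot diagrammatics},
in: Handbook of knot theory, Elsevier, 2005; arXiv:math/0410329.

\bibitem[Lic97]{Lic97}
W.~B.~R. Lickorish,
\emph{An introduction to knot theory},
Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem[Mar21]{Martin}
G.~Martin,
\emph{Annular Khovanov homology and meridional disks},
arXiv:2103.01269.

\bibitem[Ren26]{Ren}
Q.~Ren,
\emph{A counterexample to the wrapping number conjecture},
preprint (2026), arXiv:2609.11084.

\end{thebibliography}

\end{document}
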